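\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}

\begin{document}
\title{Iterative Deterministic Equivalents at Finite Size:\\ Half a Nat per Hop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hoydis, Couillet and Debbah derived deterministic equivalents for the multi-hop amplify-and-forward (AF) relay channel and the double-scattering multiple access channel (MAC), and proved that the error per antenna vanishes in the large system limit. We bound the total error of the mean at every finite size. For any tree network built from $L$ Gaussian matrices, the expected log-determinant of the received covariance minus its deterministic equivalent lies between $-7L/5$ and $L/2$. No condition is imposed on the dimensions, the correlation matrices, the signal-to-noise ratios or $L$, and the constant $1/2$ is optimal for every tree. For the uncorrelated $K$-hop relay channel we prove the optimal two-sided bound $K/2$ and express the equivalent as a concave program in $K$ variables. For the $K$-user double-scattering MAC we remove the boundedness assumptions and show that the precoders which maximize the equivalent lose at most $3.8$ nats per user.
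\end{abstract}

\section{Introduction}
A deterministic equivalent replaces the mutual information of a multiple-input multiple-output (MIMO) channel by a function of the solution to a few fixed-point equations. Hoydis, Couillet and Debbah \cite{HCD} extended this approach to products, and sums of products, of random matrices by removing one matrix at a time. Their main results \cite[Theorems 2 and 5]{HCD} state that the error per antenna tends to zero for the multi-hop AF relay channel and the double-scattering MAC. They assume that all dimensions grow at the same speed, that the correlation matrices stay bounded, and that the signal-to-noise ratio (SNR) and the number of hops or users are fixed.

Later work has supplied rates under similar assumptions. With $N$ receive antennas, the error in the unnormalized ergodic mutual information is $O(1/N)$ for the Kronecker channel \cite{HKLNP}. This rate was extended to the single-user double-scattering channel by Zhang and Song \cite{ZS} and to two-hop channels by Zhuang \emph{et al.} \cite{ZZXS}. Rates for one hop with general Gaussian correlation appear in \cite{ZTZXS}. These estimates are sharper than ours in the regime they address. However, their constants depend on the SNR, the norms of the correlation matrices and the dimension ratios, and they cover at most two hops.

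We show that each Gaussian matrix costs at most an absolute constant, whatever the parameters. The optimal constant in the upper bound is half a nat, and for the relay channel of \cite{HCD} half a nat per hop is also the optimal bound on the absolute error. In particular, no $O(1/N)$ estimate can hold uniformly in the SNR. We are not aware of earlier published bounds of this kind for cascaded channels.

Section~\ref{sec:gen} states the result for tree networks. Section~\ref{sec:app} applies it to the two channels of \cite{HCD} and reviews the work specific to each. Section~\ref{sec:con} concludes, and the appendices contain the proofs.

\medskip
{\it Notations:} Logarithms are natural and $x^+=\max(x,0)$. We write $A^*$ for the Hermitian transpose, $\|A\|_F$ for the Frobenius norm and $A\succeq0$ for nonnegative definiteness. A standard Gaussian matrix has independent $\mathcal{CN}(0,1)$ entries. Operations on vectors act entrywise, except for the inner product $u\cdot v$. The variable $\Gamma_k$ has the gamma law with shape $k$ and unit scale, and $\gamma$ is Euler's constant. With $\psi$ the digamma function, let
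\[
\chi(x)=x\log x-x,\qquad \kappa(d)=d\,\big(\psi(d+1)-\log d\big).
\]
The classical bounds on $\psi$ give $\kappa(d)<1/2$ and $\kappa(d)\to1/2$. A standard $d\times d$ Gaussian matrix satisfies $\E\log|\det X|^2=\sum_{k=1}^d\psi(k)=\chi(d)+\kappa(d)$.

\section{Error bounds for iterative deterministic equivalents}\label{sec:gen}

\subsection{Tree networks and their deterministic equivalents}
Consider a tree with root $0$, the receiver, and further nodes $e=1,\dots,L$. We write $e\to a$ if $a$ is the parent of $e$. Each node $a$ has a deterministic $d_a\times d_a$ matrix $N_a\succeq0$, the covariance of the signal or noise injected there, and $N_0$ is invertible. Each link $e\to a$ has a deterministic matrix $B_e\in\C^{d_a\times m_e}$ and an independent standard Gaussian matrix $X_e\in\C^{m_e\times d_e}$. Starting from the leaves, define
\begin{equation}\label{eq:model}
\Sigma_a=N_a+\sum_{e\to a}B_eX_e\Sigma_eX_e^*B_e^*,\qquad F=\log\det\Sigma_0 .
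\end{equation}
Kronecker correlations, path losses and linear relay processing can all be absorbed into $B_e$ and $N_a$. Deleting branches that carry nothing, we may assume that $B_e\ne0$ for all $e$ and $N_e\neq0$ for all leaves.

For $u,v\in[0,\infty)^L$, let $A_a=A_a(u)=N_a+\sum_{e\to a}u_eB_eB_e^*$ and
\[
\phi(u,v)=\log\det A_0+\sum_{e=1}^L\log\det(I+v_eA_e).
\]

\begin{theorem}[Fundamental equations]\label{th:fund}
With the convention $v_0^{-1}=0$, the $2L$ equations
\begin{equation}\label{eq:fund}
u_e=\tr A_e(I+v_eA_e)^{-1},\qquad v_e=\tr B_e^*\big(A_a+v_a^{-1}I\big)^{-1}B_e\qquad(e\to a)
\end{equation}
have a positive solution. Every positive solution gives the same value
\begin{equation}\label{eq:Fbar}
\bar F:=\phi(u,v)-u\cdot v=\min_{u'>0}\,\sup_{v'\ge0}\,\big[\phi(u',v')-u'\cdot v'\big].
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:fund}.\end{IEEEproof}

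We call $\bar F$ the deterministic equivalent of $F$. Variational formulas for such limiting determinants are also studied in free probability; see \cite{Kargin} and the references there.

\subsection{The error at finite size}
\begin{theorem}[Uniform error bound]\label{th:main}
Every tree network satisfies
\begin{equation}\label{eq:main}
-\frac75L\;<\;\E F-\bar F\;\le\;\sum_{e=1}^L\kappa(d_e)\;<\;\frac L2 .
\end{equation}
Moreover, for every $r\ge2$ there is a constant $C_r$, depending only on $r$, such that
\begin{equation}\label{eq:conc}
\E|F-\E F|^r\le C_r\Big(\sum_e\min(m_e,d_e)\Big)^{r/2}.
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendices~\ref{app:up} and~\ref{app:low}.\end{IEEEproof}

The upper bound cannot be improved for any tree.

\begin{theorem}[Optimality]\label{th:sharp}
Fix a tree and $n\ge1$. Let $d_e=n$ at the leaves, $d_a=\sum_{e\to a}d_e$ elsewhere, and $m_e=d_e$. Let each $B_e$ be a fixed nonzero multiple of the embedding of $\C^{d_e}$ into $\C^{d_a}=\bigoplus_{e\to a}\C^{d_e}$. Put $N_e=\lambda I$ at the leaves and keep the other $N_a$ fixed. Then
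\[
\lim_{\lambda\to\infty}(\E F-\bar F)=\sum_e\kappa(d_e),
\]
and this tends to $L/2$ as $n\to\infty$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:sharp}.\end{IEEEproof}

\begin{remark}
The proof of the upper bound follows the plan of \cite{HCD} and removes one matrix at a time. Each step uses the multiplicativity of Cholesky pivots, familiar from the theory of Lyapunov exponents \cite{Newman,KK}, and a comparison of harmonic measures. For the lower bound, all matrices are grown together by Brownian motion while a regularization is removed adaptively, in the spirit of random characteristics \cite{SW} and adaptive interpolation \cite{BM}. The key estimate there is Lemma~\ref{lem:trace}. The last part of Lemma~\ref{lem:end} is a variant of the capacity inequalities of Gurvits \cite{Gurvits} and of Anari and Oveis Gharan \cite{AO}.
\end{remark}

\section{Applications}\label{sec:app}

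\subsection{Multi-hop relay channel}
A source with $n_0$ antennas reaches its destination in $K$ hops, and the $k$th receiving node has $n_k$ antennas. In the model of \cite{HCD}, the received covariance matrices are
\begin{equation}\label{eq:relay}
R_0=I_{n_0},\qquad R_k=I_{n_k}+a_kX_kR_{k-1}X_k^*,\qquad a_k=\frac{\alpha_k\beta_{k-1}}{n_{k-1}}>0 .
\end{equation}
Here $\alpha_k$ is a path loss. The long-term power budgets $\rho_k$ give $\beta_0=\rho_0$ and $\beta_k=\rho_k/(1+\alpha_k\rho_{k-1})$. The instantaneous normalization uses $\beta_k=\rho_kn_k/\tr R_k$ instead. Let $F=\log\det R_K$, and let $F'$ be the same quantity with $a_1=0$, which is a chain with $K-1$ hops. The mutual information per receive antenna and channel use is
\[
\Ic_K=\frac{F-F'}{Kn_K}.
\]

Besides \cite{HCD}, the large system limit of this channel has been studied in \cite{YL}, and by the replica method in \cite{GVR}. Long chains with a fixed number of antennas are analyzed through Lyapunov exponents in \cite{SCW}. For noiseless products of square Gaussian matrices, \cite{HP} gives non-asymptotic estimates on the singular values.

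\begin{theorem}[Half a nat per hop]\label{th:relay}
For all $K$, all dimensions and all deterministic gains $a_k>0$,
\begin{equation}\label{eq:half}
|\E F-\bar F|<\frac K2 ,
\end{equation}
and for each $K$ the constant $1/2$ is the smallest possible. Furthermore, $\bar F$ is the maximum of the concave function
\[
D(w)=\sum_{k=0}^K\chi(n_k)-\chi(n_K-w_K)+\sum_{k=1}^K\big[w_k\log a_k-\chi(n_{k-1}-w_k)-\chi(w_k-w_{k-1})\big]
\]
over all $w_1,\dots,w_K$ for which the arguments of $\chi$ are nonnegative, where $w_0=0$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:relay}.\end{IEEEproof}

\begin{remark}
The ratio $\bar F/n_K$ does not change when all $n_k$ are multiplied by a common factor and the $\alpha_k\beta_{k-1}$ are kept fixed. By \eqref{eq:conc} and \eqref{eq:half}, it is the almost sure limit of $F/n_K$. It is therefore the quantity computed by nested recursions in \cite[Theorems 2 and 3]{HCD}, which are reported there to be impractical beyond about ten hops.
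\end{remark}

\begin{cor}[Mutual information of the relay channel]\label{cor:relay}
Let $\bar\Ic_K=(\bar F-\bar F')/(Kn_K)$, computed with the long-term normalization.
\begin{enumerate}
\item[(i)] Under that normalization, $|\E\Ic_K-\bar\Ic_K|<1/n_K$ for all values of the parameters.
\item[(ii)] Let $n\to\infty$ with $n/C\le n_k\le Cn$ for all $k$ and a fixed $C$. Let $K$, $\alpha_k$ and $\rho_k$ depend arbitrarily on $n$. Then $\Ic_K-\bar\Ic_K\to0$ almost surely, under either normalization.
\end{enumerate}
\end{cor}
\begin{IEEEproof}See Appendix~\ref{app:cor}.\end{IEEEproof}

\begin{example}[Single-antenna chain]\label{ex:scalar}
Let all $n_k=1$ and $a_2=\dots=a_K=e^\gamma$. Then $F'=\log\sum_{j=0}^{K-1}e^{W_j}$, where $W_j$ is a centered random walk with steps of finite variance, so $\E F'=O(\sqrt K)$. Evaluating $D$ with all $w_k=1-e^{-\gamma}$ gives $\bar F'\ge(\gamma-1+e^{-\gamma})K-O(1)$. Hence the error can be negative, and below $-0.138K$ for large $K$.

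As $a_1\to\infty$, Theorem~\ref{th:sharp} gives $\E F-\bar F\to K\kappa(1)=(1-\gamma)K$. So the constant $1$ in Corollary~\ref{cor:relay}(i) cannot be replaced by any number below $e^{-\gamma}\approx0.56$.
\end{example}

\subsection{Double-scattering MAC}
Now $K$ users transmit to a receiver with $N$ antennas at SNR $\rho$. User $k$ has $n_k$ antennas, $M_k$ scatterers and input covariance $Q_k$. Its channel follows the double-scattering model \cite{GBGP}
\[
H_k=\frac1{\sqrt{M_kn_k}}R_k^{1/2}W_{1,k}S_k^{1/2}W_{2,k}T_k^{1/2},
\]
with deterministic correlation matrices $R_k,S_k,T_k\succeq0$ and independent standard Gaussian $W_{1,k},W_{2,k}$. The normalized mutual information is $I_N=\frac1N\log\det(I+\rho\sum_kH_kQ_kH_k^*)$.

Put $\tilde T_k=T_k^{1/2}Q_kT_k^{1/2}$, and discard the users for which $R_k$, $S_k$ or $\tilde T_k$ vanishes. The equivalent found in \cite[Theorems 4 and 5]{HCD} is
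\[
\bar I_N=\frac1N\log\det A_0+\frac1N\sum_{k=1}^K\big[\log\det(I+\bar g_k\delta_kS_k)+\log\det(I+g_k\tilde T_k)-2n_kg_k\bar g_k\big],
\]
where $A_0=I+\rho\sum_k\frac{n_k\bar g_kg_k}{M_k\delta_k}R_k$ and the positive numbers $\bar g_k,g_k,\delta_k$ solve
\[
\bar g_k=\frac{\tr\tilde T_k(I+g_k\tilde T_k)^{-1}}{n_k},\qquad
g_k=\frac{\delta_k\tr S_k(I+\bar g_k\delta_kS_k)^{-1}}{n_k},\qquad
\delta_k=\frac{\rho\tr R_kA_0^{-1}}{M_k}.
\]
The convergence proof in \cite{HCD} needs bounded $\|R_k\|$, $\|S_k\|$ and $\|T_kQ_k\|$, and so does the single-user rate in \cite{ZS}. For this reason, the water-filling precoders of \cite[Theorem 6]{HCD} are shown there to approach capacity only under an unverified bound on the true optimal precoders. These conditions can be dropped.

\begin{cor}[Mutual information and precoding]\label{cor:mac}
For all dimensions, correlation matrices, input covariances and SNRs:
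\begin{enumerate}
\item[(i)] $-\dfrac{14K}{5N}<\E I_N-\bar I_N<\dfrac KN$, and the upper constant is optimal for every $K$.
\item[(ii)] If $\max_kM_k=O(N)$ and $K=O(N^{1-\epsilon})$ for some $\epsilon>0$, then $I_N-\bar I_N\to0$ almost surely.
\item[(iii)] If $\bar Q$ maximizes $\bar I_N$ over a set $\mathcal Q$ of tuples $(Q_1,\dots,Q_K)$, then
\[
\sup_{Q\in\mathcal Q}\E I_N(Q)-\E I_N(\bar Q)\le\frac{19K}{5N}.
\]
\end{enumerate}
\end{cor}
\begin{IEEEproof}See Appendix~\ref{app:cor}.\end{IEEEproof}

\section{Conclusion}\label{sec:con}
On every tree network, the iterative deterministic equivalent gives the expected log-determinant within a constant per Gaussian matrix. We have determined the best upper constant for all trees and the best bound on the absolute error for the uncorrelated relay chain. Two constants remain undetermined. The best replacement for $7/5$ in \eqref{eq:main} lies between $0.138$ and $7/5$; in particular, we do not know whether $|\E F-\bar F|<L/2$ on every tree. The best constant in Corollary~\ref{cor:relay}(i) lies between $e^{-\gamma}$ and $1$.

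\appendices
\section{Related results}

\begin{lemma}[Carbery and Wright \cite{CW}]\label{lem:cw}
There is an absolute constant $C$ such that every nonzero, nonnegative polynomial $Q$ of degree at most two in Gaussian variables satisfies $\mathbb P(Q\le\epsilon\,\E Q)\le C\sqrt\epsilon$ for all $\epsilon>0$.
\end{lemma}

\begin{lemma}[All-minors matrix-tree theorem \cite{Chaiken}]\label{lem:forest}
Let $H$ be a positive definite $L\times L$ matrix with $x^{\sf T}Hx=\sum_{0\le e<e'\le L}c_{ee'}(x_e-x_{e'})^2$, where $x_0=0$ and $c_{ee'}\ge0$. Then
\[
H^{-1}=\sum_{S\subset\{1,\dots,L\}}c_S\,1_S1_S^{\sf T},\qquad c_S\ge0 .
\]
Here $c_S$ is the weight of the two-component spanning forests in which $S$ is the component not containing $0$, divided by the weight of the spanning trees.
\end{lemma}

As in \cite{AO}, a real polynomial $Z(u,v)$ is called \emph{bistable} if $Z(u,-v)$ is stable, that is, nonzero whenever all variables have positive imaginary part.

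\begin{lemma}\label{lem:stable}
Let $Z$ be bistable with nonnegative coefficients, and let $Z_t=\exp(\sum_et_e\partial_{u_e}\partial_{v_e})Z$ with $t\ge0$. Then $\partial_{u_e}\partial_{v_e}\log Z_t\ge0$ for $u,v>0$.
\end{lemma}
\begin{IEEEproof}
The operators $1-c\,\partial_{u_e}\partial_{v_e}$ with $c\ge0$ preserve real stability \cite{BB}; see also \cite[Section 2.1]{AO}. Taking products and using Hurwitz's theorem, we find that $Y(u,v)=Z_t(u,-v)$ is stable. Factoring $Y$ in $u_e$ shows that $\im(\partial_{u_e}Y/Y)\le0$ on the product of upper half-planes. By continuity this persists at boundary points where $Y\ne0$. At real points, $\partial_{u_e}Y/Y$ is therefore locally nonincreasing in $v_e$, which is the claim.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:fund}: Fundamental equations}\label{app:fund}
The right side of the equation for $u_e$ is at most $\tr A_e(u)$, which involves only the children of $e$. The right side for $v_e$ is at most $v_a\tr B_e^*B_e$, or $\tr B_e^*N_0^{-1}B_e$ if $a=0$. Choosing bounds on $u$ from the leaves and on $v$ from the root, we obtain a closed box that \eqref{eq:fund} maps continuously into itself. Brouwer's theorem gives a solution, and the same two inductions show that it is positive.

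Fix a positive solution and put $w=uv$. Equations \eqref{eq:fund} say that $\nabla_u\phi=v$ and $\nabla_v\phi=u$. By the Cauchy--Binet formula, $e^\phi$ is a polynomial with nonnegative coefficients, so $\phi$ is convex in $(\log u,\log v)$. It is also concave in $v$. Hence
\begin{align}
\min_{u',v'>0}\Big[\phi(u',v')-\sum_ew_e\log(u_e'v_e')\Big]&=\bar F-\sum_e\chi(w_e),\label{eq:min}\\
\max_{v'\ge0}\,\big[\phi(u,v')-u\cdot v'\big]&=\bar F,\label{eq:max}
\end{align}
with both extrema attained at the solution. Taking $v'=w/u'$ in \eqref{eq:min} gives $\phi(u',v')-u'\cdot v'\ge\bar F$ for every $u'>0$. Together with \eqref{eq:max}, this proves \eqref{eq:Fbar}.

\section{Proof of Theorem~\ref{th:main}: Upper bound}\label{app:up}
Let $A\succeq0$ have nonzero eigenvalues $\lambda_1,\dots,\lambda_d$, and let $W$ be standard Gaussian with $d$ columns. Let $\Theta_k(A)$ be the $k$th Cholesky pivot of $W^*AW$, that is, the ratio of its $k$th and $(k-1)$th leading principal minors. With independent unit exponential variables $\omega_i$, put
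\[
Q_v=\sum_{i=1}^d\frac{\omega_i\lambda_i}{1+v\lambda_i}.
\]
Below, $\Gamma_k$ is independent of everything else.

\begin{lemma}\label{lem:pivot}
We have
\[
\sum_{k=1}^d\E\log^+\frac{\Theta_k(A)}{\Gamma_k}=\log\det(I+A),\qquad
\sum_{k=1}^d\E\log^+\Theta_k(A)=\int_0^\infty\E(Q_v-1)^+dv .
\]
\end{lemma}
\begin{IEEEproof}
Let $G$ be the leading $k\times k$ block of $W^*AW$, and given $G$ let $\xi\sim\mathcal{CN}(0,G^{-1})$. The law of $\xi$ is unitarily invariant, so it is determined by the law of $\xi_k$. Since $(G^{-1})_{kk}=1/\Theta_k$, the vector $\xi$ is distributed as $\Theta_k^{-1/2}$ times an independent standard Gaussian vector. Comparing the two densities at $(\sqrt s,0,\dots,0)$ gives
\begin{equation}\label{eq:laplace}
\E\big[\Theta_k^ke^{-s\Theta_k}\big]=\E\big[e^{-sG_{11}}\det G\big]=\frac{(k-1)!}{\det(I+sA)}\sum_i\frac{\lambda_i\,\mathsf e_{k-1}^{(i)}}{1+s\lambda_i},
\end{equation}
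where $\mathsf e^{(i)}_{k-1}$ is the elementary symmetric polynomial of degree $k-1$ in $(\lambda_j)_{j\ne i}$. For the second equality, diagonalize $A$ and expand $\det G$ by Cauchy--Binet. The weight $e^{-sG_{11}}$ has mass $1/\det(I+sA)$ and changes the variances in the first column of $W$ to $1/(1+s\lambda_i)$.

The density of $\Gamma_k/\Theta_k$ at $s$ is $s^{k-1}/(k-1)!$ times \eqref{eq:laplace}. These densities add up to $\sum_i\lambda_i/(1+s\lambda_i)^2$. Integrating against $\log^+(1/s)$ gives the first identity.

By uniqueness of Laplace transforms, \eqref{eq:laplace} implies
\[
\E\big[\Theta_k^k\varphi(\Theta_k)\big]=(k-1)!\sum_i\lambda_i\,\mathsf e^{(i)}_{k-1}\,\E[\omega_i\varphi(Q_0)]
\]
for all $\varphi\ge0$. Apply this to $\theta^{-k}\varphi(\theta)$, write $(k-1)!\,\theta^{-k}=\int_0^\infty v^{k-1}e^{-v\theta}dv$, and sum over $k$. The weight $\det(I+vA)e^{-vQ_0}$ rescales each $\omega_i$ by $1/(1+v\lambda_i)$, so
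\[
\sum_k\E\varphi(\Theta_k)=\E\int_0^\infty\varphi(Q_v)\sum_i\frac{\omega_i\lambda_i}{(1+v\lambda_i)^2}\,dv=\E\int_0^\infty\varphi(Q_v)\,d(vQ_v).
\]
For $\varphi=\log^+$, two integrations by parts over $\{v:Q_v>1\}$ give the second identity.
\end{IEEEproof}

\begin{lemma}\label{lem:harm}
The function $\kappa$ is nondecreasing on the positive integers, and
\[
\int_0^\infty\E(Q_v-1)^+dv\le\sup_{v\ge0}\big[\log\det(I+vA)-v\big]+\kappa(d).
\]
\end{lemma}
\begin{IEEEproof}
The supremum equals $\int_0^\infty(\E Q_v-1)^+dv$. By Jensen's inequality it suffices to show that $\kappa(d)$ bounds
\[
J=\int_{v>-1/\max_i\lambda_i}\big[\E(Q_v-1)^+-(\E Q_v-1)^+\big]dv .
\]
Choose $v_0$ in this range with $\E Q_{v_0}=1$. Put $\ell_i=\lambda_i/(1+v_0\lambda_i)$, $U=Q_{v_0}-1$ and
\[
h(z)=\sum_i\log(1+z\ell_i)-z,\qquad\text{so that}\quad \E e^{-zU}=e^{-h(z)}.
\]
On the interval $\mathsf I=(-1/\max_i\ell_i,\infty)$ we have $h\le h(0)=0$. The law of $Q_{v_0+y}-1$ is that of $U$ weighted by $e^{h(y)-yU}$. The integrand of $J$ is $\E(Q_v-1)^+$ for $v>v_0$ and $\E(1-Q_v)^+$ for $v<v_0$. Thus $J=\int_{\mathsf I}e^{h(y)}\mu(y)\,dy$, where, by Fourier inversion,
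\[
\mu(y)=\E\big[|U|e^{-yU}1_{\{yU>0\}}\big]=\frac1\pi\im\int_0^{i\infty}\frac{e^{-h(z)}}{(y-z)^2}\,dz\qquad(y\ne0).
\]

On the horizontal line $\im z=b>0$, the function $\im h$ decreases strictly from $\pi d-b$ to $-b$. So the set $\{\im h=0\}$ in the upper half-plane is a single curve, with one point at each height $b<\pi d$. It starts at the critical point $0$, and its real part tends to $-\infty$ as $b\to\pi d$. Since $\im h'<0$ in the upper half-plane, $h$ is strictly monotone along the curve, and it increases from $0$ to $\infty$. Parametrize the curve by $h(z(t))=t$.

The function $e^{-h}$ is bounded for large $z$ in the left half-plane, so the contour can be moved to this curve. Integration by parts then gives
\begin{equation}\label{eq:poisson}
\mu(y)=\int_0^\infty e^{-t}\,\frac{\im z(t)}{\pi|y-z(t)|^2}\,dt .
\end{equation}

The description of the curve also shows that $h$ maps the upper half-plane into
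\[
\Omega_d=\{\zeta:\im\zeta<\pi d\}\setminus(-\infty,0].
\]
Let $V_d$ be the bounded harmonic function on $\Omega_d$ with boundary values $e^\zeta$ on the slit and $0$ on the line $\im\zeta=\pi d$. Then $V_d\circ h$ is bounded, harmonic and nonnegative, with boundary values $e^h$ on $\mathsf I$. It therefore dominates the Poisson integral of $e^h1_{\mathsf I}$, and \eqref{eq:poisson} yields
\[
J\le\int_0^\infty e^{-t}V_d(t)\,dt .
\]
If all $\lambda_i$ coincide, then $\im h=\pi d$ to the left of $\mathsf I$, and equality holds. In that case
\[
J=\int_0^\infty\big[\E(\Gamma_d/r-1)^+-(d/r-1)^+\big]dr=\E[\Gamma_d\log\Gamma_d]-d\log d=\kappa(d).
\]
Finally, $V_d$ increases with $d$ by the maximum principle.
\end{IEEEproof}

Now let $S,T\succeq0$ be deterministic and let $X$ be standard Gaussian. Write $W^*SW=CC^*$ with $C$ lower triangular. Given $W$, the matrix $W^*S^{1/2}X$ has the law of $CW'^*$, with $W'$ standard Gaussian. Hence $\Theta_k(S^{1/2}XTX^*S^{1/2})$ is distributed as a product of independent copies of $\Theta_k(S)$ and $\Theta_k(T)$. For any $u>0$,
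\[
\log^+\frac{\Theta_k(S)\Theta_k(T)}{\Gamma_k}\le\log^+\frac{\Theta_k(uS)}{\Gamma_k}+\log^+\Theta_k(T/u).
\]
Summing over $k$ and using Lemmas~\ref{lem:pivot} and~\ref{lem:harm}, we get
\begin{equation}\label{eq:step}
\E\log\det(I+S^{1/2}XTX^*S^{1/2})\le\log\det(I+uS)+\sup_{v\ge0}\big[\log\det(I+vT)-uv\big]+\kappa(\operatorname{rank}T).
\end{equation}

Let $(u,v)$ solve \eqref{eq:fund}, and let $e\to a$ be a leaf. Then $\Sigma_0=Y+BX_eN_eX_e^*B^*$, where $Y$ is positive definite and $(Y,B)$ is independent of $X_e$. Apply \eqref{eq:step} conditionally, with $S=B^*Y^{-1}B$ and parameter $u_e$. This deletes the leaf, replaces $N_a$ by $N_a+u_eB_eB_e^*$, and adds a deterministic term. When a node $e$ becomes a leaf in this process, its matrix is $A_e(u)$. After $L$ steps, \eqref{eq:max} gives $\E F\le\bar F+\sum_e\kappa(d_e)$.

\section{Proof of Theorem~\ref{th:main}: Lower bound and concentration}\label{app:low}

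\subsection{A regularized determinant}
Let $J_a$ embed $\C^{d_a}$ into $\bigoplus_a\C^{d_a}$, and put $\tilde B_e=J_aB_e$ for $e\to a$. Form the block row matrix
\[
M=\Big[\operatorname{diag}(N_a)^{1/2},\ \big(\tilde B_e,\ J_e-\tilde B_eX_e\big)_{e=1}^L\Big].
\]
Call the columns of $\tilde B_e$ the \emph{first} columns of $e$, and those of $J_e-\tilde B_eX_e$ its \emph{second} columns. Let $P_e$ and $P_e'$ be the corresponding coordinate projections, $E_e=P_e+P_e'$ and $E_0=I-\sum_eE_e$. For arbitrary $u,v>0$, set
\[
\Lambda=E_0+\sum_e(u_eP_e+v_e^{-1}P_e'),\qquad Z(X;u,v)=\det(M\Lambda M^*)\prod_ev_e^{d_e},\qquad f=\log Z .
\]
By Cauchy--Binet,
\begin{equation}\label{eq:CB}
Z=\sum_S|\det M_S|^2\prod_eu_e^{i_e(S)}v_e^{j_e(S)},
\end{equation}
where $M_S$ runs over the maximal square submatrices, $i_e(S)$ counts the first columns of $e$ in $S$, and $j_e(S)$ counts its second columns outside $S$.

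Taking Schur complements from the leaves gives $Z=\det\tilde\Sigma_0\prod_e\det(I+v_e\tilde\Sigma_e)$, where
\[
\tilde\Sigma_a=N_a+\sum_{e\to a}B_e\big[u_eI+X_e\tilde\Sigma_e(I+v_e\tilde\Sigma_e)^{-1}X_e^*\big]B_e^* .
\]
Therefore $f(X;0,0)=F(X)$ and $f(X;u,v)\ge f(0;u,v)=\phi(u,v)$.

The polynomial $Z$ is bistable. Indeed, if all weights of the $P_e$ and $P_e'$ in $\Lambda$ have positive imaginary part, then a null vector $y$ of $M\Lambda M^*$ satisfies $M^*y=0$. This is impossible because $Z>0$ for positive weights.

For $r\in(0,\infty)^L$, define
\[
g(X;r)=\min_{x\in\mathbb R^L}f\big(X;\sqrt r\,e^x,\sqrt r\,e^{-x}\big).
\]
The polynomial $e^\phi$ contains the monomials $u_e$ for $e\to0$, $u_ev_a$ for $e\to a\ne0$, and $v_e$ for leaves $e$. For $x\neq0$, one of the corresponding exponents $x_e$, $x_e-x_a$, $-x_e$ is positive. So the function being minimized is coercive. Being the logarithm of a positive sum of exponentials, it then has a positive definite Hessian $H$. The minimizer is thus unique and smooth in $(X,r)$.

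Let $\Pi=\Lambda^{1/2}M^*(M\Lambda M^*)^{-1}M\Lambda^{1/2}$, an orthogonal projection, and put
\[
p_e=u_e\partial_{u_e}f=\tr P_e\Pi,\qquad q_e=v_e\partial_{v_e}f=\tr P_e'(I-\Pi).
\]
At the minimizer, $p_e=q_e=r_e\partial_{r_e}g$.

If $M\Lambda^{1/2}$ is multiplied on the right by $I+zY$, then at $z=0$
\[
\partial_z\log\det(M\Lambda M^*)=\tr\Pi Y,\qquad\partial_z\Pi=\Pi Y(I-\Pi).
\]
A change of $x$ corresponds to $Y=\hat x/2$ with real $z$, where $\hat x=\sum_ex_eE_e$. A change of one entry of $X_e$ corresponds to $Y$ equal to $-r_e^{-1/2}$ times a matrix unit in the block $(P_e,P_e')$. Consequently,
\[
x^{\sf T}Hx=\tr\hat x\Pi\hat x(I-\Pi)=\sum_{0\le e<e'\le L}\|E_e\Pi E_{e'}\|_F^2\,(x_e-x_{e'})^2,\qquad x_0=0 .
\]
With $\Delta_e=\sum_{i,j}\partial^2/\partial(X_e)_{ij}\partial\overline{(X_e)_{ij}}$, we also get $\Delta_ef=p_eq_e/r_e$. Differentiating through the minimum subtracts a Schur complement term:
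\begin{equation}\label{eq:lap}
\Delta_eg=\frac{p_eq_e-\mathcal T_e}{r_e},\qquad\mathcal T_e=\tr H^{-1}G_e .
\end{equation}
Here $G_e$ is the real symmetric matrix with $x^{\sf T}G_ex=\|P_e\Pi\hat x(I-\Pi)P_e'\|_F^2$.

\begin{lemma}\label{lem:trace}
We have $\mathcal T_e\ge0$ and $\sum_e\mathcal T_e\le L/8$.
\end{lemma}
\begin{IEEEproof}
Nonnegativity follows from $G_e\succeq0$. By Lemma~\ref{lem:forest} and $\tr H^{-1}H=L$, it is enough to prove $\sum_ex^{\sf T}G_ex\le\frac18x^{\sf T}Hx$ for $x=1_S$. Then $\hat x$ is a projection. Put
\[
K_e=E_e\Pi(I-\hat x)\Pi E_e\quad(e\in S),\qquad K_e=E_e\Pi\hat x\Pi E_e\quad(e\notin S).
\]
In both cases $x^{\sf T}G_ex=\|P_eK_eP_e'\|_F^2$ and
\[
0\preceq K_e\preceq E_e\Pi E_e-(E_e\Pi E_e)^2\preceq\tfrac14I .
\]
The inequality $\tr K_e(P_e-P_e')K_e(P_e-P_e')\ge0$ gives
\[
\|P_eK_eP_e'\|_F^2\le\tfrac14\tr K_e^2\le\tfrac1{16}\tr K_e .
\]
Each of the sums $\sum_{e\in S}\tr K_e$ and $\sum_{e\notin S}\tr K_e$ is at most $\tr\hat x\Pi(I-\hat x)\Pi=x^{\sf T}Hx$.
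\end{IEEEproof}

For $r$ in a compact subset of $(0,\infty)^L$, the gradient of $g$ and the $\Delta_eg$ are thus bounded. We may therefore take expectations in It\^o's formula when the $X_e$ follow Brownian motions.

\subsection{Removing the regularization}
\begin{lemma}\label{lem:end}
Fix $X$, and let $\Xi_e$ be independent matrices with independent $\mathcal{CN}(0,\tau_e)$ entries, $\tau_e>0$. For every $r>0$,
\[
\E F(X+\Xi)\ge g(X;r)-\frac52\sum_e\frac{r_e}{\tau_e}-L\log\frac53 .
\]
\end{lemma}
\begin{IEEEproof}
\emph{Step 1.} Let $Y_t$ be a square complex Brownian matrix started at $Y_0$, and let $s=1-t$ and $c>0$. The drift of $\log\det(cs^2I+Y_tY_t^*)$ is $p^2/(cs^2)-2p/s\ge-c$, where $p=cs^2\tr(cs^2I+Y_tY_t^*)^{-1}$. Letting $t\to1$ and using the reverse Fatou lemma,
\[
\E\log|\det Y_1|^2\ge\log\det(cI+Y_0Y_0^*)-c .
\]
By the singular value decomposition, it follows that for any rectangular $A$ and any $y_e>0$,
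\begin{equation}\label{eq:pure}
\E\log|\det(I-A\Xi_e)|^2\ge\log\det(I+y_eAA^*)-y_e/\tau_e .
\end{equation}

\emph{Step 2.} Fix $e$ and a column set $S$ with $i_e(S)=j_e(S)=0$. Let $S'$ run over the sets that agree with $S$ outside the columns of $e$ and have $i_e(S')=j_e(S')$. When $\Xi_e$ is added to $X_e$, the minor $\det M_S$ becomes a linear combination of the minors of $\Xi_e$, with coefficients $\pm\det M_{S'}$.

If $\det M_S\ne0$, this combination equals $\det M_S\cdot\det(I-A\Xi_e)$, where $A$ consists of the rows of $M_S^{-1}\tilde B_e$ indexed by the second columns of $e$. So \eqref{eq:pure} and Cauchy--Binet give
\[
\exp\E\log|\det M_S(X_e+\Xi_e)|^2\ge e^{-y_e/\tau_e}\sum_{S'}y_e^{i_e(S')}|\det M_{S'}(X_e)|^2 .
\]
The left side is upper semicontinuous in $X_e$, so this extends to all $X_e$ unless $\det M_S$ vanishes identically in $X_e$. In that case all the coefficients vanish and the inequality is trivial.

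For positive weights $c_S$ and nonnegative random variables $U_S$, Jensen's inequality gives
\[
\E\log\sum_Sc_SU_S\ge\log\sum_Sc_S\exp\E\log U_S .
\]
Start from \eqref{eq:CB} at $u=v=0$, and apply the last two inequalities for $e=1,\dots,L$ in turn. With $Z_{kk}$ the coefficient of $\prod_e(u_ev_e)^{k_e}$ in $Z(X;u,v)$, we obtain
\[
\exp\E F(X+\Xi)\ge\sum_kZ_{kk}\prod_ey_e^{k_e}e^{-y_e/\tau_e}\qquad\text{for all }y>0 .
\]
Average over independent exponential variables $y_e/\tau_e$ of rate $3/2$. With $t=2\tau/5$ and the notation of Lemma~\ref{lem:stable},
\begin{equation}\label{eq:anneal}
\exp\E F(X+\Xi)\ge(3/5)^L\sum_kZ_{kk}\prod_ek_e!\,t_e^{k_e}=(3/5)^LZ_t(0,0).
\end{equation}

\emph{Step 3.} For $0<s\le1$, let
\[
\hat g(s)=\min_x\log Z_{(1-s)t}\big(s\sqrt r\,e^x,s\sqrt r\,e^{-x}\big).
\]
The coefficients of $Z_{(1-s)t}$ dominate those of $Z$, so the minimizer is again unique and smooth. At it, the derivatives in $\log u_e$ and $\log v_e$ have a common value $p_e$. Lemma~\ref{lem:stable} gives $\partial_{t_e}\log Z_t\ge(\partial_{u_e}\log Z_t)(\partial_{v_e}\log Z_t)$. Hence
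\[
-\hat g'(s)\ge\sum_e\Big(\frac{t_ep_e^2}{s^2r_e}-\frac{2p_e}s\Big)\ge-\sum_e\frac{r_e}{t_e}.
\]
Thus $\log Z_t(0,0)\ge\limsup_{s\to0}\hat g(s)\ge g(X;r)-\sum_er_e/t_e$. Insert this into \eqref{eq:anneal}.
\end{IEEEproof}

\subsection{The interpolation}
Let $w=uv$ for a positive solution of \eqref{eq:fund}. For $s>0$, put
\[
\tau_e(s)=\min(1,s/w_e),\qquad r_e(s)=w_e\tau_e(s)^2 .
\]
Let $X_e(s)$ be independent Brownian matrices, started at zero and evaluated at time $1-\tau_e(s)$. Define
\[
\Phi(s)=\E g(X(s);r(s))-\sum_ew_e\tau_e(s).
\]
By \eqref{eq:min}, $\Phi(s)=\bar F$ for $s\ge\max_ew_e$. By It\^o's formula, \eqref{eq:lap} and Lemma~\ref{lem:trace},
\[
-\Phi'(s)=\E\sum_{e:\,w_e>s}\frac{(p_e-s)^2-\mathcal T_e}{s^2}\ge-\frac L{8s^2}.
\]
So $\Phi(1/3)\ge\bar F-3L/8$. Apply Lemma~\ref{lem:end} conditionally on $X(1/3)$. Since $r_e/\tau_e=w_e\tau_e\le1/3$ there,
\[
\E F\ge\Phi(1/3)-\frac L2-L\log\frac53\ge\bar F-\Big(\frac78+\log\frac53\Big)L>\bar F-\frac75L .
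\]

\subsection{Concentration}
Each $\det M_S$ is affine in any one row, and in any one column, of $X_e$. By \eqref{eq:CB}, $e^F$ is a positive polynomial of degree at most two in such a vector. Let $\E'$ average over that vector only. Lemma~\ref{lem:cw} and Markov's inequality bound $\E'|F-\E'F|^r$ by a constant depending only on $r$.

Reveal each $X_e$ by rows or by columns, whichever are fewer. The resulting martingale for $F$ has $\sum_e\min(m_e,d_e)$ increments, and by Jensen's inequality their $r$th moments obey the same bound. Burkholder's inequality gives \eqref{eq:conc}.

\section{Proof of Theorem~\ref{th:sharp}: Optimality}\label{app:sharp}
Scalar factors in the $B_e$ add the same constant to the two estimates below, so we omit them. Since $\Sigma_a\succeq\bigoplus_{e\to a}X_e\Sigma_eX_e^*$,
\[
\E F\ge d_0\log\lambda+\sum_e\big[\chi(d_e)+\kappa(d_e)\big].
\]
In \eqref{eq:Fbar}, take $u_e'=\lambda^{j/(L+1)}$, where $j$ is the distance from $e$ to the root. All eigenvalues of $A_e(u')/u_e'$ tend to infinity, so
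\[
\sup_{v\ge0}\big[\log\det(I+vA_e)-u_e'v\big]=\log\det A_e-d_e\log u_e'+\chi(d_e)+o(1).
\]
If $a$ is not a leaf, then $\log\det A_a=\sum_{e\to a}d_e\log u_e'+o(1)$. Adding these relations gives $\bar F\le d_0\log\lambda+\sum_e\chi(d_e)+o(1)$. The upper bound in \eqref{eq:main} completes the proof.

\section{Proof of Theorem~\ref{th:relay}: Half a nat per hop}\label{app:relay}
The upper bound is contained in Theorem~\ref{th:main}. Its optimality follows from Theorem~\ref{th:sharp}, with all $n_k=n$ and $a_1=\lambda$. It remains to prove the formula for $\bar F$ and the lower bound.

\subsection{The formula for $\bar F$}
Index $u$ and $v$ by the hops and set $a_0u_0=0$. Then
\[
\phi(u,v)=n_K\log(1+a_Ku_K)+\sum_{k=1}^Kn_{k-1}\log(1+v_k+a_{k-1}u_{k-1}v_k).
\]
Each variable occurs in exactly one term. For $c_j\ge0$ with sum $n$, the weighted arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:amgm}
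\inf_{y>0}\Big[n\log\sum_jy_j-\sum_jc_j\log y_j\Big]=\chi(n)-\sum_j\chi(c_j).
\end{equation}
Applying this to each term, we find for every admissible $w$ that
\[
D(w)=\inf_{u',v'>0}\Big[\phi(u',v')-\sum_kw_k\log(u_k'v_k')\Big]+\sum_k\chi(w_k).
\]
Let $(u,v)$ solve \eqref{eq:fund}. For $w>0$, the choice $u'=u$, $v'=w/u$ and \eqref{eq:max} give $D(w)\le\bar F$. This extends to all admissible $w$ by continuity. For $w=uv$, the relations $w_k=u_k\partial_{u_k}\phi=v_k\partial_{v_k}\phi$ show that $w_{k-1}<w_k<\min(n_{k-1},n_k)$. Then \eqref{eq:min} gives $D(w)=\bar F$.

\subsection{One hop}
For $A\succeq0$, let $\mathcal C_w(A)=\inf_{s>0}[\log\det(I+sA)-w\log s]$.

\begin{lemma}\label{lem:hop}
Let $X$ be a standard $n\times m$ Gaussian matrix, let $T$ be positive definite, and let $0<w<\min(m,n)$. Then
\[
\E\,\mathcal C_w(XTX^*)\ge\mathcal C_w(T)+\chi(n)-\chi(n-w)-0.4995 .
\]
\end{lemma}
\begin{IEEEproof}
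Use the determinant of Appendix~\ref{app:low} with one link, $B_1=I$, $N_1=T$ and $N_0=0$, and drop the index $e$. Thus
\[
f(X;u,v)=\log\det\big(uI+XT(I+vT)^{-1}X^*\big)+\log\det(I+vT).
\]
Put $\eta=n-w$, and now define $g(X;r)=\min_{u>0}[f(X;u,r/u)-\eta\log u]$. The bracket is at least $w\log u+\log\det(I+rT/u)$, with equality at $X=0$. It is therefore coercive in $\log u$, and $g(0;r)=\mathcal C_w(T)+w\log r$. At the minimizer, $p=q+\eta$ and $r\partial_rg=q$.

The subtracted term is linear in $\log u$, so \eqref{eq:lap} still applies. With $\Pi_1=E\Pi E$ and $\mathcal K=\Pi_1-\Pi_1^2$, it reads
\[
r\Delta g=q(q+\eta)-\mathcal T,\qquad\mathcal T=\frac{\|P\mathcal KP'\|_F^2}{\tr\mathcal K}.
\]

\emph{Step 1: a bound on $\mathcal T$.} Expand $\|P\mathcal KP'\|_F^2=\tr P\mathcal K^2-\tr P\mathcal KP\mathcal K$ in an eigenbasis of $\Pi_1$. Discard the off-diagonal terms of the last trace, which are nonnegative. This shows that
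\[
\mathcal T\le\lambda(1-\lambda)\sigma(1-\sigma)\le\tfrac1{16}
\]
for some unit eigenvector $y$ in the range of $E$, with eigenvalue $\lambda$ and $\sigma=\|Py\|^2$.

Suppose that $\mathcal T>0$. Let $y_1,y_2$ be the unit vectors along $Py$ and $P'y$. Put $y'=\sqrt{1-\sigma}\,y_1-\sqrt\sigma\,y_2$, which is orthogonal to $y$, and $\lambda'=y'^*\Pi y'\in[0,1]$. Then
\begin{align*}
q+\eta&\ge y_1^*\Pi y_1=\sigma\lambda+(1-\sigma)\lambda',\\
q&\ge y_2^*(I-\Pi)y_2=(1-\sigma)(1-\lambda)+\sigma(1-\lambda').
\end{align*}
Let $b=(1-\sigma)(1-\lambda)$. The second line gives $q\ge b$. Adding the two lines with weights $\sigma$ and $1-\sigma$ gives $q+\sigma\eta\ge\sigma\lambda+b$. Hence
\[
q\ge b+\sigma(\lambda-\eta)^+ .
\]
Let $\eta_0=\min(\eta,\frac12)$. If $\lambda<\eta_0$, replacing $\lambda$ by $\eta_0$ preserves this inequality and increases $\lambda(1-\lambda)$. So we may assume $\lambda\ge\eta_0$, and then $1-\sigma\ge b/(1-\eta_0)$. It follows that
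\[
\sigma\lambda\le q+\eta-\nu b,\qquad\nu:=1+\frac\eta{1-\eta_0}.
\]
Thus $\mathcal T\le\max_{0\le b\le q}b(q+\eta-\nu b)$, which also holds if $\mathcal T=0$. With $q_1=\eta/(2\nu-1)$, we conclude that $r\Delta g\ge\Hc(q)$, where
\[
\Hc(q)=\max\Big\{\Hc_1(q),\ q(q+\eta)-\frac1{16}\Big\},\qquad
\Hc_1(q)=\begin{cases}\nu q^2,&q\le q_1,\\ (q+\eta)\big(q-\frac{q+\eta}{4\nu}\big),&q\ge q_1.\end{cases}
\]
The two convex pieces of $\Hc_1$ join with equal slopes. So $\Hc$ is convex, piecewise smooth, and positive for $q>0$.

\emph{Step 2: interpolation.} Let $s$ decrease from $w$ to $0$. Let $X(s)$ be a Brownian matrix at time $1-s/w$, and put $r(s)=\Hc(s)/w$. By It\^o's formula and convexity,
\[
-\frac d{ds}\E g(X(s);r(s))\ge\frac{\E[\Hc(q)-q\Hc'(s)]}{\Hc(s)}\ge1-\frac{s\Hc'(s)}{\Hc(s)} .
\]
Testing the minimum at each fixed $u$ gives $\limsup_{s\to0}g(X(s);r(s))\le\mathcal C_w(XTX^*)$, where $X=X(0)$. The choice $u=1$ supplies an integrable majorant. The reverse Fatou lemma and integration by parts yield
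\[
\E\,\mathcal C_w(XTX^*)\ge\mathcal C_w(T)-\chi(w)+\int_0^w\log\Hc(s)\,ds\ge\mathcal C_w(T)+\chi(n)-\chi(\eta)-\mathcal L,
\]
where $\mathcal L=\int_0^\infty\log\frac{q(q+\eta)}{\Hc(q)}\,dq$ has a nonnegative integrand.

\emph{Step 3: $\mathcal L\le0.4995$.} We use $\Hc\ge\Hc_1$ below a point $q_2$, and $\Hc\ge q(q+\eta)-\frac1{16}$ above it. If $z_\pm$ are the roots of $16z(z+\eta)=1$, the second part contributes at most
\[
\mathcal R(q_2,\eta)=\int_{q_2}^\infty\log\frac{q(q+\eta)}{q(q+\eta)-\frac1{16}}\,dq=\chi(q_2-z_+)+\chi(q_2-z_-)-\chi(q_2)-\chi(q_2+\eta).
\]

For $\eta\le\frac12$, take $q_2=(1-\eta)/2\ge q_1$. Substituting $q+\eta/2$ for $q$ shows that $\mathcal R(q_2,\eta)\le\mathcal R(\frac14,\frac12)<0.146$. The first part equals $\mathcal L_1+\mathcal L_2$, where
\[
\mathcal L_1=\eta\log\frac2{1+\eta}+\frac{1-\eta}2\log\frac4{3-\eta},\qquad
\mathcal L_2=\frac{\eta(1-\eta)}{3+\eta}\log\Big(1+\frac{(3+\eta)(1-\eta)}{4\eta}\Big).
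\]
The function $\mathcal L_1$ is concave. At $\eta=0.38$ its value is below $0.27218$ and its slope lies in $(0,0.0025)$, so $\mathcal L_1<0.2725$. From $\log(1+z)\le z/\sqrt{1+z}$,
\[
\mathcal L_2\le\frac{\sqrt\eta\,(1-\eta)^2}{2\sqrt{(3-\eta)(1+\eta)}}<0.081 .
\]
Indeed, the fraction is at most $0.257/(2\sqrt3)$ for $\eta\le0.1$ and at most $0.287/(2\sqrt{3.19})$ for $\eta\ge0.1$. The three bounds add up to $0.4995$.

For $\eta\ge\frac12$, take $q_2=\frac16\le q_1$. The first part equals
\[
\eta\log\Big(1+\frac1{6\eta}\Big)+\frac16\log\frac{1+6\eta}{1+2\eta}.
\]
It increases with $\eta$, is below $0.296$ at $\eta=1$, and is always below $0.350$. The second part decreases with $\eta$, and $\mathcal R(\frac16,\frac12)<0.194$, $\mathcal R(\frac16,1)<0.129$. Hence $\mathcal L<0.49$ both on $[\frac12,1]$ and on $[1,\infty)$.
\end{IEEEproof}

\subsection{Iteration}
Let $Y\succeq0$ be $n\times n$ and $0\le w'<w<n$. We have $\det(I+s(I+Y))=(1+s)^n\det(I+\frac s{1+s}Y)$. The definition of $\mathcal C_{w'}$ and \eqref{eq:amgm} therefore give
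\begin{equation}\label{eq:noise}
\mathcal C_w(I+Y)\ge\mathcal C_{w'}(Y)+\chi(n-w')-\chi(w-w')-\chi(n-w).
\end{equation}
Take $w_k=u_kv_k$ and $Y_k=R_k-I$, so that $\mathcal C_{w_0}(Y_0)=0$. Note that $\mathcal C_w(aY)=\mathcal C_w(Y)+w\log a$. For each $k$, apply Lemma~\ref{lem:hop} conditionally on $R_{k-1}$, and then \eqref{eq:noise} with $(w',w)=(w_{k-1},w_k)$. Summing over $k$,
\[
\E F\ge\E\,\mathcal C_{w_K}(Y_K)\ge D(w)-0.4995K>\bar F-\frac K2 .
\]

\section{Proofs of Corollaries~\ref{cor:relay} and~\ref{cor:mac}}\label{app:cor}

\subsection{Relay channel}
Part (i) follows by applying \eqref{eq:half} to $F$ and $F'$. Under the long-term normalization, \eqref{eq:conc} gives $\E|\Ic_K-\E\Ic_K|^4=O(n^{-2})$, and the Borel--Cantelli lemma proves (ii).

Under the instantaneous normalization, $\beta_k=\rho_k/(1+\alpha_k\rho_{k-1}\zeta_k)$, where
\[
\zeta_k=\frac{\tr X_kR_{k-1}X_k^*}{n_k\tr R_{k-1}}.
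\]
Multiplying one gain by $c$ changes each of $F$ and $F'$ by at most $n_K|\log c|$. So the two versions of $\Ic_K$ differ by at most $\frac2K\sum_{k<K}|\log\zeta_k|$.

Given the earlier hops, $\zeta_k$ is a convex combination of variables distributed as $\Gamma_{n_k}/n_k$. The function $(\zeta-2+1/\zeta)^2$ is convex and dominates $(\log\zeta)^4$, and its mean at $\Gamma_{n_k}/n_k$ is $O(n^{-2})$. The difference of the two versions therefore has fourth moment $O(n^{-2})$, uniformly in $K$. It tends to zero almost surely.

\subsection{Double-scattering MAC}
Attach to the root, with $N_0=I$, one path $(2,k)\to(1,k)\to0$ for each user, and set
\[
B_{1,k}=\sqrt{\rho/M_k}\,R_k^{1/2},\qquad N_{1,k}=0,\qquad B_{2,k}=S_k^{1/2}/\sqrt{n_k},\qquad N_{2,k}=\tilde T_k .
\]
Then $L=2K$ and $F=NI_N$. The substitution
\[
u_{1,k}=n_k\bar g_kg_k/\delta_k,\qquad v_{1,k}=\delta_k,\qquad u_{2,k}=n_k\bar g_k,\qquad v_{2,k}=g_k
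\]
turns \eqref{eq:fund} into the equations for $\bar g_k,g_k,\delta_k$ and gives $\bar F=N\bar I_N$.

The bounds in (i) are now \eqref{eq:main}. For optimality, apply Theorem~\ref{th:sharp} with $N=Kn$, $M_k=n_k=n$, $S_k=T_k=I$, $Q_k=\lambda I$, and the $R_k$ equal to mutually orthogonal projections of rank $n$.

Under the assumptions of (ii), \eqref{eq:conc} gives $\E|I_N-\E I_N|^r=O(N^{-r\epsilon/2})$, which is summable for large $r$. Together with (i), this proves (ii).

Finally, for every $Q\in\mathcal Q$, two uses of (i) give
\[
\E I_N(Q)\le\bar I_N(\bar Q)+\frac KN\le\E I_N(\bar Q)+\frac{19K}{5N}.
\]

\end{document}
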